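\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\calM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\step}[2]{\smallskip\noindent\underline{Step #1}: #2\par}

\title[Dispersion via one quadratic estimate]{Dispersive estimates via the
heat semigroup: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernicot and Samoyeau proved that $L^2-L^2$ bounds, localized in space and in
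frequency, imply $H^1-\BMO$ and $L^p-L^{p'}$ dispersive estimates on a doubling
space carrying a Gaussian heat semigroup. We give a short proof of this theorem,
under fewer assumptions. The localized hypothesis turns out to be an
$L^1-L^\infty$ bound at each frequency, and one application of the
Cauchy--Schwarz inequality then gives both conclusions. No interpolation of Hardy
spaces is needed. The same observation shortens the proof of their second
theorem, which passes from the wave propagator to the Schr\"odinger group.
\end{abstract}

\maketitle

\begin{quote}
\footnotesize\tableofcontents
\end{quote}

\section{Introduction}

On $\R^d$, the Schr\"odinger group maps $L^1$ to $L^\infty$ with norm
$C|t|^{-d/2}$, and this decay is the usual source of Strichartz estimates
\cite{KT}. On a compact manifold it fails. Burq, G\'erard and Tzvetkov \cite{BGT}
showed that it survives at frequency $1/h$ for times $|t|\lesssim h$, which gives
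Strichartz estimates with a loss of derivatives; see also Staffilani and Tataru
\cite{ST}. Bernicot and Samoyeau \cite{BS} carried these questions over to metric
measure spaces, replacing $L^1$ and $L^\infty$ by Hardy and $\BMO$ spaces built
from the heat semigroup. This note has two goals:
\begin{itemize}
\item to give a short proof of their main result \cite[Theorem 1.1]{BS};
\item to shorten in the same way their passage from waves to the Schr\"odinger
equation \cite[Theorem 1.3]{BS}.
\end{itemize}

We work in their framework. Let $(X,\dist)$ be a metric space with a Borel
measure $\mu$ for which the volumes $V(x,r):=\mu(B(x,r))$ of open balls are
positive and finite, and satisfy, for some $d>0$,
\begin{equation}\label{D}
V(x,\lambda r)\lesssim\lambda^dV(x,r)\qquad(x\in X,\ r>0,\ \lambda\ge1).
\end{equation}
Let $H$ be a nonnegative self-adjoint operator on $L^2=L^2(X,\mu)$. Its heat
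semigroup is assumed to have a kernel $p_t$ and to obey the Davies--Gaffney and
on-diagonal bounds
\begin{equation}\label{heat}
\|e^{-tH}\|_{L^2(E)\to L^2(F)}\lesssim e^{-\frac{\dist(E,F)^2}{4t}},\qquad
p_t(x,x)\lesssim\frac1{V(x,\sqrt t)}\qquad(t>0,\ E,F\subset X).
\end{equation}
(On a bounded space the first bound is automatic for large $t$.) These
assumptions are in force throughout.

Put $\psi_m(\lambda):=\lambda^me^{-\lambda}$. Let $R=\infty$ if $X$ is unbounded,
and let $R$ be a fixed positive multiple of $\diam X$ otherwise. An operator $T$
has Property \eqref{Hm} if, for all balls $B_r,\widetilde B_r$ of the same radius
$r<R$,
\begin{equation}\label{Hm}\tag{$H_m(A)$}
\|T\psi_m(r^2H)\|_{L^2(B_r)\to L^2(\widetilde B_r)}
\lesssim A\,\mu(B_r)^{\frac12}\mu(\widetilde B_r)^{\frac12}.
\end{equation}
The spaces $H^1$ and $\BMO$ of \cite{BS} depend on an integer $M$; they are
recalled in Subsection \ref{sub:hardy}.

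\begin{thm}\label{thm1}
Let $m\ge0$ and $M\ge1$ be integers. Let $T$ commute with $H$ and satisfy
$\|T\|_{L^2\to L^2}\lesssim1$ and Property \eqref{Hm}. Let $1<p<2$. If $X$ is
unbounded, then
\[
\|T\|_{H^1\to\BMO}\lesssim A\qquad\text{and}\qquad
\|T\|_{L^p\to L^{p'}}\lesssim A^{\frac1p-\frac1{p'}}.
\]
If $X$ is bounded, then, with constants also depending on $\mu(X)$,
\[
\|T\|_{H^1\to\BMO}\lesssim A+1\qquad\text{and}\qquad
\|T\|_{L^p\to L^{p'}}\lesssim A^{\frac1p-\frac1{p'}}
+\min\big(1,\|T\|_{L^p\to L^2}\big).
\]
\end{thm}

This contains \cite[Theorem 1.1]{BS}, where it is also assumed that $T$ is
self-adjoint, that $m\ge d/2$, that $M$ is large, and that $V(x,r)\gtrsim r^\nu$
for small $r$.

The proof in \cite{BS} has four stages. It studies how \eqref{Hm} depends on the
cut-off. It estimates $\langle Ta,b\rangle$ for two atoms at unrelated scales. It
regularizes $T$ in order to pass from atoms to $H^1$. Finally it applies the
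interpolation theory of abstract Hardy spaces from \cite{Ber}. Samoyeau's sequel
\cite{Sam} follows the same route, and we know of no other proof.

None of these stages is needed here. Placing a heat operator on each side of
$T\psi_m(r^2H)$ turns \eqref{Hm} into an $L^1-L^\infty$ bound (Lemma
\ref{lem:sandwich}). With $Q_\tau:=\tau He^{-\tau H}$, the spectral theorem and
the Riesz--Thorin theorem then give, for unbounded $X$ and $1\le p\le2$,
\[
|\langle Tf,g\rangle|\lesssim A^{\frac1p-\frac1{p'}}[f]_p\,[g]_p,
\qquad\text{where}\quad
[f]_p:=\Big(\int_0^\infty\|Q_\tau f\|_{p}^2\,\frac{d\tau}\tau\Big)^{\frac12}.
\]
It remains to know that $[f]_1\lesssim\|f\|_{H^1}$ and that
$[f]_p\lesssim\|f\|_p$ for $p>1$. These two facts do not involve $T$, and we
derive both from a single off-diagonal estimate. Besides textbook results, the
proof quotes only the Gaussian bound \eqref{gauss}, which is also the starting
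point of \cite{BS}.

\medskip

For the second theorem we assume Ahlfors regularity,
\begin{equation}\label{ah}
V(x,r)\simeq r^d\qquad(x\in X,\ r>0),
\end{equation}
and the following dispersion property for waves.

\begin{hyp}\label{wave}
There are $\kappa\in(0,\infty]$ and an integer $m_0\ge0$ such that, for
$0<s<\kappa$ and any two balls $B_r,\widetilde B_r$ of radius $r$ at distance $L$
from each other,
\[
\|\cos(s\sqrt H)\psi_{m_0}(r^2H)\|_{L^2(B_r)\to L^2(\widetilde B_r)}\lesssim
\Big(\frac r{r+s}\Big)^{\frac{d-1}2}\Big(1+\frac{|L-s|}r\Big)^{-\frac{d+1}2}.
\]
\end{hyp}

A pair $(p,q)$ is \emph{admissible} if $2\le p\le\infty$, $2\le q<\infty$ and
$\frac2p+\frac dq=\frac d2$.

\begin{thm}\label{thm2}
Assume \eqref{ah} with $d>1$, and Assumption \ref{wave}. Let
$m\ge m_0+\frac{d-1}2$ be an integer and let $(p,q)$ be admissible.
\begin{itemize}
\item If $\kappa=\infty$, then $e^{itH}$ has Property $(H_m(|t|^{-d/2}))$ for all
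$t\ne0$, and
\[
\|e^{itH}f\|_{L^p(\R,L^q)}\lesssim\|f\|_2 .
\]
\item If $\kappa<\infty$, $0<\varepsilon\le1$ and $m'\ge0$ is an integer, then
$e^{itH}\psi_{m'}(h^2H)$ has Property $(H_m(|t|^{-d/2}))$ for all $h>0$ and
$0<|t|\le h^{1+\varepsilon}$, and
\[
\|e^{itH}f\|_{L^p([-1,1],L^q)}\lesssim
\big\|(1+H)^{\frac{1+\varepsilon}{2p}}f\big\|_2 .
\]
\end{itemize}
\end{thm}

The second item of \cite[Theorem 1.3]{BS} concerns bounded $h$, as its proof and
its restatement in \cite{Sam} show. For such $h$, values $\varepsilon>1$ add
nothing.

\medskip

Several ideas below come from earlier work. Deducing $L^p-L^{p'}$ bounds from
frequency-localized bounds and a Besov embedding is Brenner's method \cite{Bre},
and $[\,\cdot\,]_p$ is a Besov norm of type $\dot B^0_{p,2}$. Besov spaces
associated with an operator are developed in \cite{BBD} and applied to dispersive
equations in \cite{BDDM,FSW}. The two bounds on $[\,\cdot\,]_p$ are not new, as
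they follow from known square function estimates \cite{Aus,DY,BBD}; we prove them
so that nothing is hidden. That proof uses the idea of Hebisch \cite{Heb} and of
Duong and McIntosh \cite{DM} of replacing averages by heat operators in the
Calder\'on--Zygmund decomposition. We use layers in place of Whitney balls, and a
$TT^*$ computation of Kolmogorov--Seliverstov type in place of the usual duality
argument. The use of the transmutation formula is taken from \cite{BS}, and the
summation over short time intervals from \cite{BGT}. What we add is the remark
that \eqref{Hm} is a kernel bound, and the resulting short proofs.

Section \ref{sec:prelim} contains the facts about the semigroup, and Section
\ref{sec:disp} proves Theorem \ref{thm1}. Sections \ref{sec:stri} and
\ref{sec:wave} serve only for Theorem \ref{thm2}.

\section{Definitions and preliminaries}\label{sec:prelim}

\subsection{Notation}

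We write $\|\cdot\|_p$ for the norm of $L^p(X,\mu)$. Constants implicit in
$\lesssim$ depend only on the constants in the hypotheses and on fixed parameters
such as $m,M,p,\kappa,\varepsilon$. The uncentered Hardy--Littlewood maximal
operator is denoted by $\calM$. By \eqref{D}, it is of weak type $(1,1)$ and
$|f|\le\calM f$ a.e. Recall also that an unbounded doubling space has infinite
measure.

\subsection{The heat semigroup}

Under \eqref{D} and \eqref{heat}, the heat kernel and its time derivatives
satisfy Gaussian upper bounds (\cite[Section 4.2]{CS}; see also \cite{Dav,CCO}).
Precisely, for $k=0,1,2$ and $r>0$, the operator $\psi_k(r^2H)$ has a kernel
bounded in modulus by
\begin{equation}\label{gauss}
\frac{C}{V(y,r)}\,e^{-c\dist(x,y)^2/r^2}\ \lesssim\
K_r(x,y):=\frac1{V(y,r)}\Big(1+\frac{\dist(x,y)}r\Big)^{-d-2}.
\end{equation}

\begin{lem}\label{lem:K}
For $y\in X$ and $r>0$:
\begin{itemize}
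\item[(a)] $\int_{\dist(x,y)\ge\delta}K_r(x,y)\,d\mu(x)\lesssim(1+\delta/r)^{-2}$
for all $\delta\ge0$;
\item[(b)] $\int K_r(x,y)|f(x)|\,d\mu(x)\lesssim\calM f(z)$ if
$\dist(y,z)\le2r$;
\item[(c)] $K_{r'}(x',y)\lesssim K_r(x,y)$ if $r\le r'\le2r$ and
$\dist(x,x')\le2r$.
\end{itemize}
\end{lem}

\begin{proof}
For $l\ge0$, the set of $x$ with $2^l\le1+\dist(x,y)/r<2^{l+1}$ lies in
$B(y,2^{l+2}r)$. On this set $K_r(x,y)\lesssim4^{-l}/V(y,2^{l+2}r)$, by
\eqref{D}. Summing over $l$ gives (a) and (b). The triangle inequality gives (c).
\end{proof}

By (a) and interpolation with $L^2$, the operators $\psi_k(\tau H)$, $k\le2$, are
uniformly bounded on $L^p$ for $1\le p\le2$. Also by (a),
$\int K_r(x,y)^2\,d\mu(x)\lesssim V(y,r)^{-1}$. Since $e^{-r^2H}$ is
self-adjoint, it follows that
\begin{equation}\label{ultra}
|e^{-r^2H}f(y)|\lesssim V(y,r)^{-\frac12}\|f\|_2\qquad\text{for a.e. }y .
\end{equation}
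So if $\inf_yV(y,r)>0$, then $e^{-r^2H}$ maps $L^p$ to $L^2$ and $L^2$ to
$L^{p'}$ for $1\le p\le2$.

Fix an integer $m\ge0$ and set
\[
\varphi(\lambda):=c_m\int_\lambda^\infty\psi_1(u)^2\,\psi_m(3u)\,\frac{du}u ,
\]
where $c_m$ is chosen so that $\varphi(0)=1$. This function is a polynomial times
$e^{-5\lambda}$, so $e^{2\lambda}\varphi(\lambda)$ is bounded on $[0,\infty)$.
Recall that $Q_\tau=\psi_1(\tau H)$. For $u,g\in L^2$ and $0<r<\infty$, the
spectral theorem gives
\begin{equation}\label{repro}
\langle u,g\rangle=\langle\varphi(r^2H)u,g\rangle
+c_m\int_0^{r^2}\langle\psi_m(3\tau H)Q_\tau u,Q_\tau g\rangle\,\frac{d\tau}\tau .
\end{equation}
If $X$ is unbounded, then \eqref{repro} also holds for $r=\infty$, without the
first term. Indeed $\varphi(r^2H)$ tends strongly to the projection onto $\ker H$,
and $\ker H=\{0\}$ by \eqref{ultra}, because $V(y,r)\to\infty$.

\subsection{Hardy and BMO spaces}\label{sub:hardy}

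We use the definitions of \cite{BZ,BS}. Fix an integer $M\ge1$. An \emph{atom} is
a function $a=(1-e^{-r^2H})^Mf$, where $f$ vanishes outside a ball $B_r$ of
radius $r$ and $\|f\|_2\le\mu(B_r)^{-1/2}$. Then $\|f\|_1\le1$,
$\|a\|_1\lesssim1$ and $\|a\|_2\le\mu(B_r)^{-1/2}$.

The space $H^1$ consists of the sums $\sum_i\lambda_ia_i$, where the $a_i$ are
atoms and $\sum_i|\lambda_i|<\infty$. The norm is the infimum of
$\sum_i|\lambda_i|$ over all such representations. These series converge in
$L^1$, so $\|f\|_1\lesssim\|f\|_{H^1}$. Finite sums of atoms lie in $L^2$ and are
dense in $H^1$.

The space $\BMO$ is the completion of
$\{u\in L^2+L^\infty:\|u\|_{\BMO}<\infty\}$ for
\[
\|u\|_{\BMO}:=\sup_{B_r}\ \mu(B_r)^{-\frac12}\,
\|(1-e^{-r^2H})^Mu\|_{L^2(B_r)} .
\]
By duality in $L^2(B_r)$,
\begin{equation}\label{bmo}
\|u\|_{\BMO}=\sup_{a\text{ atom}}|\langle u,a\rangle|\qquad(u\in L^2).
\end{equation}

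\subsection{A quadratic estimate}

\begin{prop}\label{prop:quad}
We have $[f]_1\lesssim\|f\|_{H^1}$ for $f\in H^1$, and $[f]_p\lesssim\|f\|_p$ for
$1<p\le2$ and $f\in L^1\cap L^2$.
\end{prop}

\begin{proof}
Let $Sf:=(\sum_{j\in\Z}|Q_{2^j}f|^2)^{1/2}$. For $2^j\le\tau\le2^{j+1}$ we have
$Q_\tau=2^{-j}\tau\,e^{-(\tau-2^j)H}Q_{2^j}$. Together with Minkowski's
inequality, this gives
\[
[f]_p^2\lesssim\sum_j\|Q_{2^j}f\|_p^2\le\|Sf\|_p^2\qquad(1\le p\le2).
\]
So it suffices to estimate $S$. It is bounded on $L^2$ by the spectral theorem.
Moreover $S(\sum_if_i)\le\sum_iSf_i$ a.e.\ for any series converging in $L^1$ or
in $L^2$, since each $Q_\tau$ is continuous on these spaces.

\step1{An off-diagonal estimate.}
Let $F\subset X$ be measurable, and let $f\in L^1\cap L^2$ vanish at all points
at distance less than $r$ from $F$. We claim that
\begin{equation}\label{off}
\|S(1-e^{-r^2H})f\|_{L^1(F)}\lesssim\|f\|_1 .
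\end{equation}
Write
\[
Q_\tau(1-e^{-r^2H})f=Q_\tau f-\frac\tau{\tau+r^2}\,Q_{\tau+r^2}f
=\tau\int_\tau^{\tau+r^2}\psi_2(sH)f\,\frac{ds}{s^2}.
\]
By Lemma \ref{lem:K}(a), the middle expression has $L^1(F)$ norm
$\lesssim(\tau/r^2)\|f\|_1$. The last one has $L^1$ norm
$\lesssim(r^2/\tau)\|f\|_1$. Since $\ell^1\subset\ell^2$, the left side of
\eqref{off} is $\lesssim\sum_j\min(2^j/r^2,r^2/2^j)\|f\|_1\lesssim\|f\|_1$.

\step2{The Hardy space.}
Let $a=(1-e^{-r^2H})^Mf$ be an atom for the ball $B(x,r)$, and let $F$ be the
complement of $B(x,(M+1)r)$. By Cauchy--Schwarz and \eqref{D},
\[
\|Sa\|_{L^1(X\setminus F)}\lesssim V(x,r)^{\frac12}\|a\|_2\le1 .
\]
By the binomial formula, $a=\sum_{k=1}^M(-1)^{k+1}\binom Mk(1-e^{-kr^2H})f$, so
\eqref{off} gives $\|Sa\|_{L^1(F)}\lesssim1$. Hence $\|Sa\|_1\lesssim1$, and
countable subadditivity yields $\|Sf\|_1\lesssim\|f\|_{H^1}$ on all of $H^1$.

\step3{Lebesgue spaces.}
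By the Marcinkiewicz theorem, it suffices to prove that
\begin{equation}\label{weak}
\mu(\{Sf>\lambda\})\lesssim\|f\|_1/\lambda\qquad(f\in L^1\cap L^2,\ \lambda>0).
\end{equation}
The set $F:=\{\calM f\le\lambda\}$ is closed and
$\mu(X\setminus F)\lesssim\|f\|_1/\lambda$, so we may assume $F\ne\emptyset$. For
$j\in\Z$, let $f_j$ be the restriction of $f$ to the layer
$\{2^j\le\dist(\cdot,F)<2^{j+1}\}$. Then
\[
f=g+\sum_j(1-e^{-4^jH})f_j,\qquad g:=\one_Ff+\sum_je^{-4^jH}f_j .
\]
To estimate $g$, use the semigroup law and then Lemma \ref{lem:K}(c):
\begin{align*}
\sum_{i,j}\big|\langle e^{-4^iH}f_i,e^{-4^jH}f_j\rangle\big|
&\le2\sum_j\sum_{i\le j}\big|\langle f_i,e^{-(4^i+4^j)H}f_j\rangle\big|\\
&\lesssim\sum_j\int|f_j(y)|\int K_{2^j}(x,y)|f(x)|\,d\mu(x)\,d\mu(y)
\lesssim\lambda\|f\|_1 .
\end{align*}
The last inequality is Lemma \ref{lem:K}(b), since each point of the $j$th layer
is within $2^{j+1}$ of a point where $\calM f\le\lambda$. Thus both series above
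converge in $L^2$. As $|f|\le\lambda$ a.e.\ on $F$, we also get
$\|g\|_2^2\lesssim\lambda\|f\|_1$. By Chebyshev's inequality and \eqref{off},
\[
\mu(F\cap\{Sf>\lambda\})\le\frac4{\lambda^2}\|Sg\|_2^2
+\frac2\lambda\sum_j\|S(1-e^{-4^jH})f_j\|_{L^1(F)}\lesssim\frac{\|f\|_1}\lambda,
\]
which proves \eqref{weak}.
\end{proof}

\section{From Property $(H_m(A))$ to dispersion}\label{sec:disp}

\subsection{Boundedness at one frequency}

\begin{lem}\label{lem:sandwich}
Fix $r>0$. Let $U$ be bounded on $L^2$, and suppose that
\[
\|U\|_{L^2(B_r)\to L^2(\widetilde B_r)}\le
A\,\mu(B_r)^{\frac12}\mu(\widetilde B_r)^{\frac12}
\]
for all balls of radius $r$. Then
$\|e^{-r^2H}Ue^{-r^2H}\|_{L^1\to L^\infty}\lesssim A$.
\end{lem}

\begin{proof}
Cover $X$ by countably many balls $B_i$ of radius $r$ with bounded overlap, and
choose a measurable partition of $X$ into sets $E_i\subset B_i$. For
$u,v\in L^2$,
\[
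|\langle Uu,v\rangle|\le\sum_{i,j}|\langle U(\one_{E_i}u),\one_{E_j}v\rangle|
\le A\Big(\sum_i\mu(B_i)\|u\|_{L^\infty(B_i)}\Big)
\Big(\sum_j\mu(B_j)\|v\|_{L^\infty(B_j)}\Big).
\]
Take $u=e^{-r^2H}f$ and $v=e^{-r^2H}g$ with $f,g\in L^1\cap L^2$. By Lemma
\ref{lem:K}(c) and (a),
\[
\sum_i\mu(B_i)\|u\|_{L^\infty(B_i)}\lesssim
\sum_i\int_{B_i}\int K_r(x,y)|f(y)|\,d\mu(y)\,d\mu(x)\lesssim\|f\|_1 ,
\]
and likewise for $v$. Hence $|\langle Uu,v\rangle|\lesssim A\|f\|_1\|g\|_1$.
\end{proof}

\subsection{Summing the frequencies}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $1\le p<2$ and $\theta:=\frac1p-\frac1{p'}$. Since $T$ commutes with $H$,
\[
T\psi_m(3\tau H)=3^m\,e^{-\tau H}\,T\psi_m(\tau H)\,e^{-\tau H}.
\]
For $\tau<R^2$, Lemma \ref{lem:sandwich} shows that this operator has
$L^1\to L^\infty$ norm $\lesssim A$. Its $L^2\to L^2$ norm is $\lesssim1$, so its
$L^p\to L^{p'}$ norm is $\lesssim A^\theta$ by the Riesz--Thorin theorem. For
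$f,g\in L^1\cap L^2$, apply \eqref{repro} with $u=Tf$ and $r=R$, move $T$ past
$Q_\tau$, and use Cauchy--Schwarz in $\tau$. This gives
\begin{equation}\label{main}
|\langle Tf,g\rangle|\lesssim A^\theta[f]_p[g]_p
+|\langle\varphi(R^2H)Tf,g\rangle| .
\end{equation}
If $X$ is unbounded, the last term is absent. If $X$ is bounded, then
$V(y,R)\simeq\mu(X)$, so $e^{-R^2H}$ maps $L^p$ to $L^2$ by \eqref{ultra}. Since
$e^{2\lambda}\varphi(\lambda)$ is bounded and $e^{-R^2H}T=Te^{-R^2H}$, the last
term is then
\[
\lesssim\|e^{-R^2H}Tf\|_2\,\|e^{-R^2H}g\|_2
\lesssim\min\big(1,\|T\|_{L^p\to L^2}\big)\|f\|_p\|g\|_p .
\]

For $1<p<2$, Proposition \ref{prop:quad}, duality and density now give the
$L^p\to L^{p'}$ bounds.

For $p=1$, let $f\in H^1\cap L^2$ and let $g$ be an atom. By Proposition
\ref{prop:quad}, $[f]_1+\|f\|_1\lesssim\|f\|_{H^1}$ and
$[g]_1+\|g\|_1\lesssim1$. So \eqref{main} and \eqref{bmo} give
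$\|Tf\|_{\BMO}\lesssim A\|f\|_{H^1}$, with $A+1$ in place of $A$ if $X$ is
bounded. As $H^1\cap L^2$ is dense in $H^1$, the operator $T$ extends to $H^1$
with the same bound.
\end{proof}

\section{Strichartz estimates}\label{sec:stri}

We use the theorem of Keel and Tao \cite[Theorem 1.2]{KT} in the following form.
Suppose that operators $W(t)$, $t\in\R$, satisfy $\|W(t)\|_{L^2\to L^2}\lesssim1$
and $\|W(t)W(s)^*\|_{L^1\to L^\infty}\lesssim|t-s|^{-d/2}$. Then
$\|W(t)v\|_{L^p(\R,L^q)}\lesssim\|v\|_2$ for every admissible pair $(p,q)$.

\begin{prop}\label{prop:stri}
Assume \eqref{ah}. Let $m\ge0$ be an integer, let $(p,q)$ be admissible, and
consider the estimate
\begin{equation}\label{loc}
\|e^{itH}\psi_{2m}(h^2H)\|_{L^1\to L^\infty}\lesssim|t|^{-\frac d2}.
\end{equation}
\begin{itemize}
\item[(i)] If \eqref{loc} holds for all $h>0$ and $t\ne0$, then
$\|e^{itH}f\|_{L^p(\R,L^q)}\lesssim\|f\|_2$.
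\item[(ii)] If $0<\gamma\le2$ and \eqref{loc} holds whenever $0<|t|\le h^\gamma$,
then
\[
\|e^{itH}f\|_{L^p([-1,1],L^q)}\lesssim\|(1+H)^{\frac\gamma{2p}}f\|_2 .
\]
\end{itemize}
\end{prop}

\begin{proof}
We prove (ii). Let $0<\tau\le1$, let $J$ be an interval of length
$\tau^{\gamma/2}$, and put $W(t):=\one_J(t)e^{itH}\psi_m(3\tau H)$. Since
$\psi_m(3\tau H)^2=4^{-m}\psi_{2m}(6\tau H)$, the Keel--Tao theorem applies. The
interval $I=[-1,1]$ is covered by $O(\tau^{-\gamma/2})$ such intervals, so
\[
\|e^{itH}\psi_m(3\tau H)v\|_{L^p(I,L^q)}\lesssim\tau^{-\frac\gamma{2p}}\|v\|_2 .
\]
Next, use \eqref{repro} with $r=1$, and bound $[g]_{q'}$ by Proposition
\ref{prop:quad}. Since $\varphi(H)$ maps $L^2$ to $L^q$ by \eqref{ultra}, duality
gives
\[
\|u\|_q^2\lesssim\|u\|_2^2
+\int_0^1\|\psi_m(3\tau H)Q_\tau u\|_q^2\,\frac{d\tau}\tau\qquad(u\in L^2).
\]
Take $u=e^{itH}f$ and apply Minkowski's inequality in $L^{p/2}(I)$:
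\[
\|e^{itH}f\|_{L^p(I,L^q)}^2\lesssim\|f\|_2^2
+\int_0^1\tau^{-\frac\gamma p}\|Q_\tau f\|_2^2\,\frac{d\tau}\tau
\lesssim\|(1+H)^{\frac\gamma{2p}}f\|_2^2 .
\]
The last step is the spectral theorem, as $\gamma/p<2$.

For (i), run the same argument with $I=J=\R$, $\gamma=0$ and all $\tau>0$, using
\eqref{repro} with $r=\infty$. The term containing $\varphi$ is then absent.
\end{proof}

\section{From the wave propagator to the Schr\"odinger group}\label{sec:wave}

\begin{prop}\label{prop:wave}
Under the assumptions of Theorem \ref{thm2},
\[
\|e^{itH}\psi_m(h^2H)\|_{L^1\to L^\infty}\lesssim|t|^{-\frac d2}
\]
for all $h>0$ and $t\ne0$ if $\kappa=\infty$, and for
$0<|t|\le h^{1+\varepsilon}$ if $\kappa<\infty$.
\end{prop}

\begin{proof}
\step1{Reduction to balls.}
Put $r:=h/2$, $n:=m-m_0\ge\frac{d-1}2$, $z:=r^2-it$ and $\rho:=r^2/|t|$. Then
\[
e^{itH}\psi_m(h^2H)=4^me^{-r^2H}Ue^{-r^2H},\qquad
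U:=(r^2H)^ne^{-zH}\psi_{m_0}(r^2H).
\]
By Lemma \ref{lem:sandwich} and \eqref{ah}, it suffices to show that
$\|U\|_{L^2(B_r)\to L^2(\widetilde B_r)}\lesssim\rho^{d/2}$. If $|t|\le h^2$,
this follows from $\|U\|_{L^2\to L^2}\lesssim1$. So assume $|t|>h^2$. Then
$\rho<1$ and $|t|\le|z|\le\sqrt2\,|t|$.

\step2{Transmutation.}
Fourier inversion for the Gaussian and the spectral theorem give
\[
U=\int_0^\infty w(s)\cos(s\sqrt H)\psi_{m_0}(r^2H)\,ds,\qquad
w(s):=(-r^2\partial_s^2)^n\,\frac{e^{-s^2/(4z)}}{\sqrt{\pi z}} .
\]
We have $\partial_s^{2n}e^{-s^2/(4z)}=z^{-n}P(s^2/z)e^{-s^2/(4z)}$ for a
polynomial $P$ of degree $n$, and $\operatorname{Re}(1/z)\ge r^2/(2t^2)$. Set
$u:=rs/|t|$. Using $\rho+u^2\le(\rho+u)(1+u)$ and $n\ge\frac{d-1}2$, we get for
every $N$
\begin{equation}\label{w}
|w(s)|\lesssim|t|^{-\frac12}(\rho+u^2)^ne^{-u^2/8}
\lesssim_N|t|^{-\frac12}(\rho+u)^{\frac{d-1}2}(1+u)^{-N}.
\end{equation}

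\step3{Integration in $s$.}
Note that $r/(r+s)=\rho/(\rho+u)$. By \eqref{w} and Assumption \ref{wave}, the
range $s<\kappa$ contributes at most a constant times
\[
|t|^{-\frac12}\rho^{\frac{d-1}2}\int_0^\infty
\Big(1+\frac{|L-s|}r\Big)^{-\frac{d+1}2}ds
\lesssim|t|^{-\frac12}\rho^{\frac{d-1}2}\,r=\rho^{\frac d2},
\]
since $d>1$. This settles the case $\kappa=\infty$.

If $\kappa<\infty$, then $h^2<|t|\le h^{1+\varepsilon}$ forces $h<1$ and $|t|<1$.
Hence $|t|/r\lesssim r^\varepsilon\le\rho^{\varepsilon/2}$. The operators
$\cos(s\sqrt H)\psi_{m_0}(r^2H)$ are uniformly bounded on $L^2$, so by \eqref{w}
the range $s\ge\kappa$ contributes at most a constant times
\[
\int_\kappa^\infty|w(s)|\,ds\lesssim_N\rho^{-\frac12}\Big(\frac{|t|}r\Big)^N
\lesssim\rho^{\frac{N\varepsilon-1}2}.
\]
It remains to choose $N\ge(d+1)/\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Cauchy--Schwarz, an operator with $L^1\to L^\infty$ norm at most $A$ maps
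$L^2(B_r)$ to $L^2(\widetilde B_r)$ with norm at most
$A\mu(B_r)^{1/2}\mu(\widetilde B_r)^{1/2}$. So for $\kappa=\infty$, Property
$(H_m(|t|^{-d/2}))$ follows at once from Proposition \ref{prop:wave}. For
$\kappa<\infty$, put $\sigma^2:=h^2+r^2$ and write
\[
\psi_{m'}(h^2H)\psi_m(r^2H)=\Big(\frac h\sigma\Big)^{2m'}
\Big(\frac r\sigma\Big)^{2m}\psi_{m+m'}(\sigma^2H).
\]
The coefficient is at most $1$ and
$|t|\le h^{1+\varepsilon}\le\sigma^{1+\varepsilon}$, so Proposition
\ref{prop:wave} applies with $(m+m',\sigma)$ in place of $(m,h)$. Finally, the
same proposition with $2m$ in place of $m$ gives \eqref{loc}, and Proposition
\ref{prop:stri} yields the Strichartz estimates.
\end{proof}

\begin{rem}
Suppose that $X$ is bounded, for instance a compact manifold, and that \eqref{ah}
is assumed only for $r\le\diam X$. Then the second item of Theorem \ref{thm2}
holds for $h\le1$ with the same proof, since \eqref{ah} is needed there only for
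radii $\lesssim1$.
\end{rem}

\end{document}
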